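\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Real}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\bb}{{\rm b}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\Cr}{{\rm Cr}}

\begin{document}
\title[Sharper topological lower bounds for arithmetic networks]
{Sharper topological lower bounds\\ for arithmetic networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

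\begin{abstract}
Let $\Sigma \subset \Real^n$ be a semialgebraic set, let $\bb(\Sigma)$ be the sum of its singular Betti
numbers, and put $\beta=(\log \bb(\Sigma))/n$. We prove that an arithmetic network deciding $\Sigma$ has depth at least
$$c\sqrt{\beta \log (2+\beta)},$$
where $c>0$ is an absolute constant. The bounds of Monta\~na and Pardo, of Monta\~na, Morais and Pardo, and of
Gabrielov and Vorobjov have order $\sqrt\beta$. If the network tests only polynomials of degree at most $D$,
where $D\ge 8$, then its depth is at least
$$c\,\beta\, \frac{\log\log D}{\log D},$$
whatever its size. For bounded $D$ this is linear in $\beta$, and optimal.

We obtain analogous bounds for Borel--Moore homology and for projections of $\Sigma$. We also show that
a general bound of order $\beta^{\alpha}$ with $\alpha>1/2$ would imply that formulas for the permanent of
order $N$ have size $2^{N^{\Omega(1)}}$.
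\end{abstract}
\maketitle

\section{Introduction}

Arithmetic networks, introduced by von zur Gathen \cite{Gathen}, model parallel computation with real numbers
in which branching is allowed. We use the version of the model studied in \cite{Mon1, GV}.

\begin{definition}\label{def:network}
An {\em arithmetic network} $\cN$ with $n \ge 1$ inputs is a finite directed acyclic graph. Its vertices,
called {\em gates}, carry real or Boolean values and are of the following kinds.
\begin{enumerate}
\item {\em Input gates} $x_1, \ldots, x_n$ and real {\em constant gates} have no arguments.
\item An {\em arithmetic gate} applies $+$, $-$ or $\times$ to two real arguments.
\item A {\em sign gate} has one real argument $f$ and returns the truth value of one of the
relations $f<0$, $f=0$, $f>0$.
\item A {\em Boolean gate} applies $\neg$, $\lor$ or $\land$ to Boolean arguments.
\item A {\em selection gate} has two real arguments and a Boolean one, which tells it which of the
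first two to return.
\item The unique {\em output gate} copies a Boolean argument.
\end{enumerate}
Outdegrees are not restricted. The network {\em decides} the set $\Sigma \subset \Real^n$ of
points at which the output is true. Its {\em depth} $d(\cN)$ is the maximal length of a directed path joining an
input gate to the output gate.
\end{definition}

We always assume that such a path exists and that $\Sigma \ne \emptyset$.

\begin{definition}\label{def:degree}
Fix $\x \in \Real^n$ and freeze all Boolean values of $\cN$ as they are on the input $\x$. Every real-valued gate
then computes a polynomial in $x_1, \ldots, x_n$. The polynomial computed by the argument of a sign gate $u$ is said to be
{\em tested by $u$ at $\x$}. The {\em degree} of $\cN$ is the maximal degree of a tested polynomial, over all $u$ and $\x$.
\end{definition}

By induction on the depth, the degree of $\cN$ is at most $2^{d(\cN)}$.

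Logarithms are to base 2 and homology has coefficients in a fixed field. We write $\bb_k$ for singular Betti
numbers, $\bb$ for their sum, and $\bb^{BM}$ for the sum of Borel--Moore Betti numbers. The letters
$c, c', c_1, c_2$ denote positive constants, absolute unless stated otherwise.

To our knowledge, the strongest general topological bounds for the depth have been the following.

\begin{proposition}[\cite{Mon1, Mon2}]\label{pr:Mon}
If $\cN$ decides $\Sigma \subset \Real^n$, then $d(\cN)=\Omega\big(\sqrt{(\log \bb_0(\Sigma))/n}\,\big)$.
If $\Sigma$ is locally closed, then $\bb_0$ can be replaced by $\bb^{BM}$.
\end{proposition}

\begin{proposition}[\cite{GV}]\label{pr:GV}
If $\cN$ decides $\Sigma \subset \Real^n$ and $\rho:\> \Real^n \to \Real^{n-r}$ is a coordinate projection, then
$$d(\cN) \ge c_1\sqrt{\frac{\log \bb(\Sigma)}{n}}-c_2\log n, \qquad
d(\cN) \ge c_1\frac{\sqrt{\log \bb(\rho(\Sigma))}}{n}-c_2\log n.$$
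\end{proposition}

Grigoriev \cite{Grigoriev} described a stronger multiprocessor model in which a square root bound still holds and is
nearly attained. This left open whether the bound is sharp for networks.

We show that it is not. Put $\beta=(\log \bb(\Sigma))/n$. Theorem~\ref{th:general} states that every network
deciding $\Sigma$ satisfies
\begin{equation}\label{eq:intro1}
d(\cN) \ge c\sqrt{\beta\log(2+\beta)},
\end{equation}
and that a network of degree at most $D$, where $D \ge 8$, satisfies
\begin{equation}\label{eq:intro2}
d(\cN) \ge c\,\beta\,\frac{\log\log D}{\log D}.
\end{equation}
Theorem~\ref{th:BM} gives the same bounds for $\bb^{BM}$. Theorem~\ref{th:proj} gives them for projections, with $\beta$
replaced by $(\log \bb(\rho(\Sigma)))/((n-r)(r+1))$. Thus each bound in Propositions~\ref{pr:Mon} and \ref{pr:GV}
is improved by an unbounded factor, and for networks of bounded degree the square root disappears. For the knapsack problem the
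bound $\Omega(\sqrt n)$ of \cite{Mon1} becomes $\Omega(\sqrt{n\log n})$ in general, and the optimal $\Omega(n)$ in
bounded degree.

The square root in Proposition~\ref{pr:Mon} comes from counting sign conditions level by level. A network of depth $d$ has $d$
levels, each of which may test $2^{O(d)}$ polynomials of degree up to $2^d$, and so each contributes a factor $2^{O(nd)}$.
We change this count in two ways. First, we process about $\log\log D$ levels at a time, by testing in advance all
polynomials that may be needed on them. Second, we remove the dependence on the number of gates. In general position a
critical point lies on at most $n$ hypersurfaces, so at every level of a recursion only $n$ subformulas need to be
kept. Counting cells of an arrangement by critical points is a classical method (see \cite{Warren, BPR}).
What is new here is its recursive use along the formula. To handle sets which are not locally closed, and projections,
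we follow \cite{GV} in using the compact approximations of \cite{GV09} and the inequality of \cite{GVZ}.

For networks of unrestricted degree we do not improve the exponent $1/2$, and we do not determine the optimal bound.
Section~\ref{sec:sharp} explains the difficulty: any larger exponent would give a lower bound
$2^{N^{\Omega(1)}}$ for the formula size of the permanent of order $N$. The same section shows that (\ref{eq:intro2}) and its
version for projections are optimal for bounded $D$.

\section{Arithmetic networks and test forests}

In this section we replace a network by a simpler object, which records only how the tested polynomials depend on
the outcomes of earlier tests.

\subsection{Test forests}

We draw rooted trees with the root on top. The {\em height} of a forest is the maximal number of nodes on a path from
a root to a leaf.

\begin{definition}\label{def:forest}
Let $\cF$ be a finite rooted forest in which each node has at most $w$ children. A {\em state} $s$ of $\cF$ assigns
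a sign $s_{v,j} \in \{-1,0,1\}$ to every node $v$ and every $j=1, \ldots, w$. We call $\cF$ a {\em test forest on $\Real^n$
of width $w$ and degree $D$} if it is equipped with polynomials
$$P^s_{v,j} \in \Real[x_1, \ldots, x_n], \qquad \deg P^s_{v,j} \le D,$$
called {\em tests}, such that $P^s_{v,j}$ depends on $s$ only through the signs assigned to the nodes strictly below $v$.
The {\em cell} of $s$ is
$$C_s:=\{\x \in \Real^n|\> {\rm sign}\, P^s_{v,j}(\x)=s_{v,j} \text{ for all } v,j\}.$$
The forest {\em decides} a set $S$ if $S=\bigcup_{s \in A}C_s$ for some set $A$ of states.
\end{definition}

Evaluating the tests from the leaves upwards, we see that each point lies in exactly one cell. The width can be increased by
adding zero tests. A disjoint union of test forests decides every Boolean combination of sets decided by its members.

\subsection{Cutting a network into blocks}\label{sub:blocks}

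Let $\cN$ have depth $d$. A gate which cannot be reached from an input gate has a constant value, and we replace it by
this real or Boolean constant. Next we duplicate gates so as to obtain a tree $\Phi$ rooted at the output gate, which we call the
{\em formula} of $\cN$. Its leaves are variables and constants. Each of its other vertices, called {\em inner}, has at
most three arguments and is at distance at most $d-1$ from the root. In particular, $\Phi$ has at most $3^d$ leaves.
It decides the same set as $\cN$ and tests the same polynomials, apart from those which have no influence on the output
or are constant.

\begin{lemma}\label{le:blocks}
Let $\cN$ have depth $d$ and degree at most $D$, where $D$ is an integer with $8 \le D \le 8^d$. Then the set decided by
$\cN$ is decided by a test forest consisting of one tree, of degree $D$, width $D^2$ and height
$$h \le \frac{7d}{\log\log D}.$$
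\end{lemma}

\begin{proof}
Put $k:=\lfloor \log_3 \log D\rfloor$. Then $1 \le k \le \log_3(3d) \le d$ and $3^k \le \log D$.

Take each inner vertex $v$ of $\Phi$ whose distance from the root is divisible by $k$. Its {\em block} $B_v$ consists of
the inner vertices of the subtree of $v$ at distance less than $k$ from $v$. The blocks partition the set of inner vertices, and
they form a rooted tree. Each block has at most $3^k$ vertices and at most $3^k$ children. The height of this tree is at most
$$\lceil d/k \rceil \le \frac{2d}{k} \le \frac{4d}{\log_3\log D} \le \frac{7d}{\log\log D}.$$

Proceeding upwards, we define the tests of each block, together with a rule which {\em decodes} from a state the truth
values of the sign gates in this block. Suppose this has been done below $B_v$, and fix a state of the blocks below $B_v$.
Let $\sigma$ be any assignment of truth values to the sign gates in $B_v$. Together with the values decoded below $B_v$, it
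determines the choices made by all selection gates in the subtree of $v$. Hence, for each sign gate $u \in B_v$, it
determines a polynomial $P_{u,\sigma}$ computed by the argument of $u$. Only the values of sign gates strictly below $u$
affect this polynomial. If $\deg P_{u,\sigma}>D$, replace $P_{u,\sigma}$ by zero. The tests of $B_v$ are all the
$P_{u,\sigma}$. Their number is at most
$$3^k\,2^{3^k} \le D\log D \le D^2.$$

To decode, go through the sign gates $u \in B_v$ from the bottom up. For each $u$ take the lexicographically first $\sigma$
which agrees with the values already decoded. Treat the sign that the state assigns to the test $P_{u,\sigma}$ as the sign of the
argument of $u$.

Let $\x \in C_s$. We claim that the values decoded from $s$ are the actual values of the sign gates at $\x$. If this is so
for all sign gates below $u$, then the chosen $P_{u,\sigma}$ is the polynomial tested by $u$ at $\x$. Its degree is at most
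$D$, so it was not replaced by zero, and $s$ records its sign at $\x$. The claim follows by induction. The output of $\Phi$
is a function of the values of its sign gates, so it is constant on each cell.
\end{proof}

\section{Topological tools}

Here we collect the known results used in the proofs.

\subsection{Compact approximations}

\begin{definition}[\cite{GV09}, Definition~1.1]\label{def:rep}
Semialgebraic families $\{S_\delta\}_{\delta>0}$ and $\{S_{\delta,\eps}\}_{\delta,\eps>0}$ of compact subsets of $\Real^n$
{\em represent} a set $S$ if the following conditions hold.
\begin{enumerate}[(a)]
\item The sets $S_\delta$ grow as $\delta$ decreases, and their union is $S$.
\item For each $\delta$, the sets $S_{\delta,\eps}$ shrink as $\eps$ decreases, and their intersection is $S_\delta$.
\item For each $\delta$, each $\delta'$ sufficiently smaller than $\delta$, and each $\eps'>0$, the set
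$S_{\delta',\eps'}$ contains an open neighbourhood of $S_\delta$.
\end{enumerate}
(The ambient compact set required in \cite{GV09} is the one-point compactification of $\Real^n$.)
\end{definition}

\begin{proposition}[\cite{GV09}, Lemma~1.9 and Theorem~1.10(i)]\label{pr:approx}
Let $S$ be represented by $\{S_\delta\}$ and $\{S_{\delta,\eps}\}$, and let $m \ge 1$. There are numbers
$0<\eps_0<\delta_0< \cdots <\eps_m<\delta_m<1$ such that
$$\bb_k(S) \le \bb_k(S_{\delta_0,\eps_0} \cup \cdots \cup S_{\delta_m,\eps_m}) \quad \text{for } 0 \le k \le m.$$
\end{proposition}

\subsection{Unions and projections}

\begin{proposition}[Mayer--Vietoris inequality, see \cite{BPR}]\label{pr:MV}
For compact semialgebraic sets $X_0, \ldots, X_m$,
$$\bb(X_0 \cup \cdots \cup X_m) \le \sum_{\emptyset \ne I \subset \{0, \ldots, m\}} \bb\Big(\bigcap_{i \in I}X_i\Big).$$
\end{proposition}

\begin{proposition}[\cite{GVZ}, Theorem~1]\label{pr:fibre}
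Let $T \subset \Real^\ell \times \Real^r$ be a compact semialgebraic set, let $\rho$ be the projection to $\Real^\ell$, and put
$$W_p:=\{(\y,\z_0, \ldots, \z_p) \in \Real^{\ell+(p+1)r}|\> (\y,\z_i) \in T \text{ for } i=0, \ldots, p\}.$$
Then $\bb_k(\rho(T)) \le \sum_{p+q=k}\bb_q(W_p)$ for every $k$.
\end{proposition}

\subsection{Morse inequality for manifolds with corners}

Let $K=\{g_1 \ge 0, \ldots, g_p \ge 0\} \subset \Real^n$ be compact, where the $g_i$ are polynomials. For $\x \in K$ put
$J(\x):=\{i|\> g_i(\x)=0\}$, and assume that the gradients $\nabla g_i(\x)$, $i \in J(\x)$, are always linearly independent.
A point $\x \in K$ is {\em critical} for a linear function $\mu$ if
$\nabla\mu=\sum_{i \in J(\x)}\lambda_i\nabla g_i(\x)$ for some $\lambda_i \in \Real$. It is {\em nondegenerate} if all these
$\lambda_i$ are nonzero and $\x$ is a nondegenerate critical point of $\mu$ on the manifold given near $\x$ by the equations
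$g_i=0$, $i \in J(\x)$.

\begin{proposition}[see \cite{JJT}, Chapters 3 and 5]\label{pr:Morse}
If all critical points of $\mu$ on $K$ are nondegenerate, then $\bb(K)$ does not exceed their number.
\end{proposition}

\section{Lower bounds}\label{sec:lower}

\begin{theorem}\label{th:general}
Let an arithmetic network $\cN$ decide $\Sigma \subset \Real^n$, and put $\beta:=(\log \bb(\Sigma))/n$. Then
\begin{equation}\label{eq:main1}
d(\cN) \ge \frac{1}{30}\sqrt{\beta\log(2+\beta)}.
\end{equation}
If the degree of $\cN$ does not exceed an integer $D \ge 8$, then
\begin{equation}\label{eq:main2}
d(\cN) \ge \frac{\beta}{60}\cdot\frac{\log\log D}{\log D}.
\end{equation}
\end{theorem}

The proof rests on two lemmas about test forests.

Let $\cF$ be a test forest on $\Real^n$. Fix $R>0$ and, for each node $v$, numbers $\delta_v>0$ and $\eps_v \ge 0$. The
{\em thick cell} $K_s$ of a state $s$ is the compact set defined by $|\x|^2 \le R$ and, for all $v$ and $j$, by
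\begin{equation}\label{eq:thick}
\begin{cases}
P^s_{v,j} \ge \delta_v & \text{if } s_{v,j}=1,\\
-\eps_v \le P^s_{v,j} \le \eps_v & \text{if } s_{v,j}=0,\\
P^s_{v,j} \le -\delta_v & \text{if } s_{v,j}=-1.
\end{cases}
\end{equation}

\begin{lemma}\label{le:thick}
Let $\cF$ have at most $\tau n$ trees, where $\tau \ge 1$ is an integer, height at most $h$, width $w$ and degree $D \ge 2$.
If $0<\eps_v<\delta_v$ for all $v$, then the thick cells are pairwise disjoint and
$$\sum_s \bb(K_s) \le 2(e\tau)^n(8wD)^{2nh}.$$
\end{lemma}

\begin{proof}
A {\em subforest} of $\cF$ is a set $\cE$ of nodes which, together with any node, contains all nodes below it. It is
itself a test forest. For a state $s$ of $\cE$, write the inequalities defining its thick cell in the form $g \ge 0$, and
let $G_s$ be the set of polynomials $g$ which occur. This set always contains $g_0:=R-|\x|^2$, also when $\cE$ is empty.
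Let $\cG$ be the union of all sets $G_s$. It is a finite set of polynomials of degree at most $D$.

\smallskip
{\em Step 1: perturbation.}
For $g \in \cG$ put $\tilde g:=g+\eta_g$, where $\eta_g>0$ is small. Define
$$\widetilde K_s:=\{\tilde g \ge 0 \text{ for all } g \in G_s\}, \qquad
Z_J:=\{\tilde g=0 \text{ for all } g \in J\} \quad (J \subset \cG).$$
We choose the numbers $\eta_g$ so that three properties hold.

(P1) {\em For each subforest, the sets $\widetilde K_s$ of its different states are disjoint.}
Take all $\eta_g$ less than $\min_v(\delta_v-\eps_v)/2$. If $s \ne s'$, choose a node $v$ at which they differ and below
which they agree. The tests at $v$ are the same for $s$ and $s'$. So one polynomial is subject to two different
conditions (\ref{eq:thick}), and these remain incompatible after the perturbation. In particular, the sets
$K_s \subset \widetilde K_s$ are disjoint.

(P2) {\em $\bb(K_s) \le \bb(\widetilde K_s)$ for every state $s$ of $\cF$.}
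A nonempty compact semialgebraic set $K_s$ is a retract of an open neighbourhood. By compactness this neighbourhood
contains $\widetilde K_s$ when all $\eta_g$ are small enough, and then $K_s$ is a retract of $\widetilde K_s$.

(P3) {\em For each $J \subset \cG$, the gradients $\nabla g$, $g \in J$, are linearly independent at each point of $Z_J$.}
By Sard's theorem, applied to the maps $(g)_{g \in J}:\> \Real^n \to \Real^J$, this is true for almost all choices of the
$\eta_g$. In particular, $Z_J=\emptyset$ if $|J|>n$.

\smallskip
{\em Step 2: a Morse function.}
For each nonempty $Z_J$ consider the map from an $n$-dimensional manifold
$$Z_J \times \Real^J \to \Real^n, \qquad (\x,\lambda) \mapsto \sum_{g \in J}\lambda_g\nabla g(\x).$$
By Sard's theorem we can choose a vector $\xi \ne 0$ which is a regular value of all these maps and lies outside the
images of the hypersurfaces $\{\lambda_g=0\}$. Put $\mu(\x):=\langle \xi,\x\rangle$, and let $\Gamma_J$ be the set of
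critical points of $\mu$ on $Z_J$. By the choice of $\xi$, they are nondegenerate and have nonzero multipliers $\lambda_g$.
They correspond to nonsingular solutions of the system
$$\tilde g(\x)=0 \quad (g \in J), \qquad \sum_{g \in J}\lambda_g\nabla g(\x)=\xi,$$
which has $n+|J| \le 2n$ equations of degree at most $D$ in as many unknowns. By B\'ezout's theorem,
\begin{equation}\label{eq:bezout}
|\Gamma_J| \le D^{2n}.
\end{equation}
For a subforest $\cE$ define the finite set
$$\Cr(\cE):=\bigcup_{s}\ \bigcup_{J \subset G_s}\big(\widetilde K_s \cap \Gamma_J\big),$$
where $s$ runs over the states of $\cE$. By (P1)--(P3) and Proposition~\ref{pr:Morse},
\begin{equation}\label{eq:crit}
\sum_s \bb(K_s) \le |\Cr(\cF)|.
\end{equation}

\smallskip
{\em Step 3: three inequalities.}
A {\em face} of $\cE$ is a pair $(s,J)$, where $s$ is a state of $\cE$, $J \subset G_s$, and
$\widetilde K_s \cap Z_J \ne \emptyset$. Let $f(\cE)$ be the number of faces. We first show that
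\begin{equation}\label{eq:A}
f(\cE) \le 2^n\,|\Cr(\cE)|.
\end{equation}
Given a face $(s,J)$, let $\x$ be a minimum point of $\mu$ on the compact set $\widetilde K_s \cap Z_J$, and put
$J':=\{g \in G_s|\> \tilde g(\x)=0\}$. Then $J \subset J'$, and a neighbourhood of $\x$ in $Z_{J'}$ is contained in
$\widetilde K_s \cap Z_J$. Hence $\x \in \Gamma_{J'}$, and $\x \in \Cr(\cE)$. By (P1) the point $\x$ determines $s$, and
therefore $J'$. By (P3) there are at most $2^n$ possibilities for $J$. This proves (\ref{eq:A}).

Let $M_i$ be the maximum of $|\Cr(\cE)|$ over the subforests $\cE$ with at most $n$ trees and height at most $i$. We claim that
if $\cE$ has at most $\kappa n$ trees, where $\kappa \ge 1$ is an integer, and height at most $i$, then
\begin{equation}\label{eq:B}
|\Cr(\cE)| \le (e\kappa)^n M_i.
\end{equation}
Indeed, let $\x \in \widetilde K_s \cap \Gamma_J$, where $J \subset G_s$. We have $|J| \le n$, and each element of
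$J \setminus \{g_0\}$ comes from some tree of $\cE$. So there is a union $\cE'$ of at most $n$ trees of $\cE$ such that the
restriction $s'$ of $s$ to $\cE'$ satisfies $J \subset G_{s'}$. As $\widetilde K_s \subset \widetilde K_{s'}$, we get
$\x \in \Cr(\cE')$. The number of choices for $\cE'$ is at most $\sum_{j \le n}\binom{\kappa n}{j} \le (e\kappa)^n$, and
(\ref{eq:B}) follows.

Finally, let $\cE$ have at most $n$ trees, and let $\cE^-$ be obtained from it by deleting the roots. Then
\begin{equation}\label{eq:C}
|\Cr(\cE)| \le (4ew)^n D^{2n} f(\cE^-).
\end{equation}
To see this, let again $\x \in \widetilde K_s \cap \Gamma_J$ with $J \subset G_s$. Let $s^-$ be the restriction of $s$ to
$\cE^-$, and put $J^-:=J \cap G_{s^-}$. The pair $(s^-,J^-)$ is a face of $\cE^-$, since
$\x \in \widetilde K_{s^-} \cap Z_{J^-}$. The state $s^-$ determines the at most $wn$ tests at the roots of $\cE$. Each such
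test $P$, at a root $v$, can contribute to $G_s$ only polynomials from the list $\pm P-\delta_v$, $\pm P+\eps_v$. Thus
$J \setminus J^-$ consists of at most $n$ elements of a set of at most $4wn$ polynomials which is determined by $s^-$. For a
given face $(s^-,J^-)$ this leaves at most $(4ew)^n$ possibilities for $J$. By (\ref{eq:bezout}), each of them leaves at most
$D^{2n}$ possibilities for $\x$. This proves (\ref{eq:C}).

\smallskip
{\em Step 4: recursion.}
The empty forest has one state, for which $\widetilde K_s$ is a ball, so $M_0=2$. If $\cE$ has at most $n$ trees and height
at most $i$, where $i \ge 1$, then $\cE^-$ has at most $wn$ trees and height at most $i-1$. Applying (\ref{eq:C}), (\ref{eq:A}) and
(\ref{eq:B}) in turn, we obtain
$$M_i \le (4ew)^nD^{2n}\cdot 2^n\cdot (ew)^n M_{i-1} \le (8wD)^{2n}M_{i-1}.$$
Hence $M_h \le 2(8wD)^{2nh}$. The lemma follows from (\ref{eq:crit}) and from (\ref{eq:B}) with $\kappa=\tau$.
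\end{proof}

Suppose that $\cF$ decides $S=\bigcup_{s \in A}C_s$. Denote by $K_s(\delta,\eps)$ the thick cell with $R=1/\delta$ and with
$\delta_v=\delta$, $\eps_v=\eps$ for all $v$. Put
\begin{equation}\label{eq:families}
S_\delta:=\bigcup_{s \in A}K_s(\delta,0), \qquad S_{\delta,\eps}:=\bigcup_{s \in A}K_s(\delta,\eps).
\end{equation}
These families represent $S$. Conditions (a) and (b) of Definition~\ref{def:rep} are immediate. For (c), let $\delta'<\delta$
and make all inequalities defining $K_s(\delta',\eps')$ strict. The result is an open set containing $K_s(\delta,0)$.

\begin{lemma}\label{le:forest}
Let $S \subset \Real^n$ be decided by a test forest with at most $t$ trees, height at most $h$, width $w$ and degree
$D \ge 2$. Then
$$\bb(S) \le (44t)^n(8wD)^{2nh}.$$
\end{lemma}

\begin{proof}
Apply Proposition~\ref{pr:approx} with $m=n$ to the families (\ref{eq:families}). As $\bb_k(S)=0$ for $k>n$, together with
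Proposition~\ref{pr:MV} this gives
$$\bb(S) \le \sum_{\emptyset \ne I \subset \{0, \ldots, n\}}\bb\Big(\bigcap_{i \in I}S_{\delta_i,\eps_i}\Big).$$
For a given $I$, take the disjoint union of copies of the forest indexed by $i \in I$. Use the numbers $\delta_i,\eps_i$ at
all nodes of the $i$-th copy, and put $R:=\min_{i \in I}1/\delta_i$. The new forest has at most $(n+1)t \le 2tn$ trees, and
$\bigcap_{i \in I}S_{\delta_i,\eps_i}$ is a union of some of its thick cells. These are compact and disjoint, so their Betti
numbers add up. By Lemma~\ref{le:thick},
$$\bb(S) \le 2^{n+1}\cdot 2(2et)^n(8wD)^{2nh} \le (44t)^n(8wD)^{2nh}. \qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:general}]
Put $d:=d(\cN)$ and $\varphi(D):=\log D/\log\log D$. For $D \ge 8$ the function $\varphi$ is increasing and exceeds $3/2$.
The degree of $\cN$ is less than $8^d$, so in proving (\ref{eq:main2}) we may assume that $D \le 8^d$. By
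Lemmas~\ref{le:blocks} and \ref{le:forest},
$$\bb(\Sigma) \le 44^n(8D^3)^{2nh} \le 44^nD^{8nh}, \qquad h \le \frac{7d}{\log\log D}.$$
Therefore $\beta \le 6+56\,d\,\varphi(D) \le 60\,d\,\varphi(D)$, which is (\ref{eq:main2}).

For an arbitrary network we can take $D=8^d$ and obtain $\beta \le 180\,d^2/\log(3d)$. It follows that $2+\beta \le (3d)^5$.
Hence $\beta\log(2+\beta) \le 900\,d^2$, which is (\ref{eq:main1}).
\end{proof}

Borel--Moore and singular Betti numbers do not bound each other, so the next statement needs its own argument.

\begin{theorem}\label{th:BM}
Let $\cN$ decide a locally closed set $\Sigma \subset \Real^n$ with $\bb^{BM}(\Sigma) \ne 0$. Then (\ref{eq:main1}) and
(\ref{eq:main2}) hold for $\beta=(\log \bb^{BM}(\Sigma))/n$, with other absolute positive constants.
\end{theorem}

\begin{proof}
As before, we may assume that $D \le 8^d$. Take the tree of Lemma~\ref{le:blocks}, and write $\Sigma=\bigcup_{s \in A}C_s$.
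If $X$ is a locally closed semialgebraic set and $P$ is a polynomial, then by the long exact sequence of Borel--Moore homology
(\cite{BCR}, Section~11.7)
$$\bb^{BM}(X) \le \bb^{BM}(X \cap \{P=0\})+\bb^{BM}(X \cap \{P>0\})+\bb^{BM}(X \cap \{P<0\}).$$
Splitting $\Sigma$ by one test at a time, from the leaves upwards, we get
$\bb^{BM}(\Sigma) \le \sum_{s \in A}\bb^{BM}(C_s)$.

Let $\psi_s:\> C_s \to (0,1]$ be the minimum of $1/(1+|\x|^2)$ and of all $|P^s_{v,j}|$ with $s_{v,j} \ne 0$. For
$\delta>0$, the subsets $X_s:=\{\psi_s \ge \delta\}$ and $Y_s:=\{\psi_s=\delta\}$ of $C_s$ are compact. By Hardt's theorem
(\cite{BCR}, Section~9.3), every $\psi_s$ is a trivial fibration over some interval $(0,\delta^*)$. Hence, for small $\delta$,
each $C_s$ is homeomorphic to $X_s \setminus Y_s$, and $\bb^{BM}(C_s) \le \bb(X_s)+\bb(Y_s)$. The unions
$X:=\bigcup_{s \in A}X_s$ and $Y:=\bigcup_{s \in A}Y_s$ are disjoint unions of compact sets, so
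$$\bb^{BM}(\Sigma) \le \bb(X)+\bb(Y).$$

Next to each test $P$ of the tree put the tests $P-\delta$ and $P+\delta$, and add a one-node tree with the test
$\delta(1+|\x|^2)-1$. The resulting forest has width $3D^2$ and decides both $X$ and $Y$. By Lemma~\ref{le:forest},
$\bb^{BM}(\Sigma) \le 2\cdot 88^n(24D^3)^{2nh}$. We conclude as in the proof of Theorem~\ref{th:general}.
\end{proof}

\begin{theorem}\label{th:proj}
Let $\cN$ decide $\Sigma \subset \Real^n$. Let $\rho:\> \Real^n \to \Real^\ell$ be a coordinate projection, where
$\ell=n-r \ge 1$, and put
$$\gamma:=\frac{\log \bb(\rho(\Sigma))}{\ell(r+1)}.$$
Then $d(\cN) \ge c\sqrt{\gamma\log(2+\gamma)}$. If the degree of $\cN$ does not exceed an integer $D \ge 8$, then
$d(\cN) \ge c\,\gamma\,\log\log D/\log D$.
\end{theorem}

Since $\ell(r+1) \le n^2$, this strengthens the second inequality of Proposition~\ref{pr:GV}. We need one more lemma.

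\begin{lemma}\label{le:decide}
Let $S$ be decided by one test tree of height at most $h$, width $w$ and degree $D \ge 2$. If $0<\eps<\delta$, then the set
$S_{\delta,\eps}$ in (\ref{eq:families}) is decided by a forest of two trees, of height at most $h$, width $4w$ and degree $D$.
\end{lemma}

\begin{proof}
Keep the shape of the tree, and replace each test $P$ by the four tests $P \pm \delta$, $P \pm \eps$. From their signs
decode the sign $1$ if $P \ge \delta$, the sign $-1$ if $P \le -\delta$, and the sign $0$ otherwise. At each node use the
tests $P$ prescribed by the signs decoded below it. Add a one-node tree with the test $1/\delta-|\x|^2$. A point $\x$ belongs to
$S_{\delta,\eps}$ exactly when $|\x|^2 \le 1/\delta$, the decoded state belongs to $A$, and none of the polynomials $P$ used
satisfies $\eps<|P(\x)|<\delta$. All these conditions can be read off the state of $\x$ in the new forest.
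\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:proj}]
Put $d:=d(\cN)$. If a coordinate of $\Real^\ell$ does not occur in the formula of $\cN$, then $\rho(\Sigma)$ is a cylinder in
its direction. Dropping this coordinate preserves the Betti numbers and decreases $\ell$. If no coordinate remains, then
$\gamma=0$. So we may assume that $\ell \le 3^d$, and, as before, that $D \le 8^d$.

Take the tree of Lemma~\ref{le:blocks} and the families (\ref{eq:families}) for $S=\Sigma$. The families
$\{\rho(S_\delta)\}$ and $\{\rho(S_{\delta,\eps})\}$ represent $\rho(\Sigma)$. Indeed, (a) is clear, (b) follows from
compactness, and (c) holds because $\rho$ is an open map. Apply Proposition~\ref{pr:approx} to these families with $m=\ell$, and put
$T:=\bigcup_{i=0}^{\ell}S_{\delta_i,\eps_i} \subset \Real^n$. With $W_p$ as in Proposition~\ref{pr:fibre}, we have
$$\bb(\rho(\Sigma)) \le \sum_{k=0}^{\ell}\bb_k(\rho(T)) \le \sum_{p=0}^{\ell}\bb(W_p).$$

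By Lemma~\ref{le:decide}, $T$ is decided by a forest of $2(\ell+1)$ trees. For $p \le \ell$, take $p+1$ copies of this
forest, in the variables $(\y,\z_0), \ldots, (\y,\z_p)$. Together they decide $W_p$. They comprise at most $8\ell^2$ trees, of
width $4D^2$, in at most $N:=2\ell(r+1)$ variables. By Lemma~\ref{le:forest},
$$\bb(\rho(\Sigma)) \le (\ell+1)\,(352\,\ell^2)^N(32D^3)^{2Nh}.$$
Since $\log \ell \le 2d$ and $h\log D \le 7d\,\varphi(D)$, this gives $\gamma \le c'\,d\,\varphi(D)$, which is the second
assertion. Taking $D=8^d$, we deduce the first one as in the proof of Theorem~\ref{th:general}.
\end{proof}

\section{Sharpness of the bounds}\label{sec:sharp}

For $m \ge 1$ consider the polynomial
$$\Theta_m(Y,Q):=\sum_{\alpha \in \{0,1\}^m}\ \prod_{j}Y_j^{\alpha_j}\prod_{j,k}Q_{jk}^{\alpha_j\alpha_k},$$
where $j$ and $k$ run over $0, \ldots, m-1$. Let $\Delta(m)$ be the least depth of a formula with binary gates $+,-,\times$ and real
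constants which computes $\Theta_m$. This polynomial depends on $m^2+m$ variables and has $2^m$ monomials, each of degree at most $m^2+m$.
Hence
$$\log(m^2+m) \le \Delta(m) \le cm.$$

We will specialize $\Theta_m$ to univariate polynomials whose coefficients are so log-concave that one term dominates all the
others. Such polynomials go back to Hutchinson \cite{Hutchinson}. Their connection with the complexity of the permanent appears in
work on Koiran's real $\tau$-conjecture and its variants \cite{Koiran, GKT}, from which we borrow this idea.

\begin{theorem}\label{th:example}
For all integers $m \ge 1$, $L \ge 2$, $\ell \ge 1$ and $r \ge 0$ there is an arithmetic network with $n=\ell+r$ inputs, of degree
less than $2^m$ and depth at most
$$c\,(m+L\,\Delta(m)+\log n),$$
which decides a set $\Sigma$ whose projection $\rho(\Sigma)$ to $\Real^\ell$ satisfies
$$\log \bb(\rho(\Sigma)) \ge \tfrac12\,\ell(r+1)Lm.$$
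For $n=1$ the set $\Sigma$ is finite.
\end{theorem}

\begin{proof}
Put $M:=2^m$ and $E:=(r+1)L$. For $1 \le \nu \le E$ let $q_\nu:=256^{(4M)^{E-\nu}}$. For $0 \le \nu \le E$ let
$$X_\nu:=\big\{q_{\nu+1}^{a_{\nu+1}} \cdots q_E^{a_E}|\> a_{\nu+1}, \ldots, a_E \in \{0, \ldots, M-1\}\big\}.$$
Then $X_E=\{1\}$ and $|X_0|=M^E$. Writing $a[i]$ for the coefficient of $2^i$ in the binary expansion of $a$, define
$$H_{\nu,i}(y):=\sum_{a=0}^{M-1}(-1)^{a[i]}\,q_\nu^{-a^2/2}\,y^a, \qquad 0 \le i<m.$$

A point $y \in X_{\nu-1}$ has the form $q_\nu^{a_\nu+\theta}$, where $0 \le \theta \le (M-1)/(4M-1)<1/4$. In $H_{\nu,i}(y)$, the
absolute value of the term with $a=a_\nu+j$, divided by that of the term with $a=a_\nu$, equals
$$q_\nu^{-j^2/2+j\theta} \le q_\nu^{-|j|/4} \le 4^{-|j|}.$$
As $\sum_{j \ne 0}4^{-|j|}=2/3$, we see that $H_{\nu,i}(y)<0$ if and only if $a_\nu[i]=1$.

For an arbitrary real $y$, let $A_\nu(y)$ be the sum of $2^i$ over all $i$ with $H_{\nu,i}(y)<0$, and put
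$R_\nu(y):=y\,q_\nu^{-A_\nu(y)}$. Then
\begin{equation}\label{eq:round}
y \in X_{\nu-1} \iff R_\nu(y) \in X_\nu.
\end{equation}
The direct implication holds because $A_\nu(y)=a_\nu$ on $X_{\nu-1}$. The converse holds because $0 \le A_\nu(y)<M$.

Suppose that a network has already computed the powers $y^{2^j}$, $0 \le j<m$. The value $H_{\nu,i}(y)$ is obtained from $\Theta_m$ by
the substitution
$$Y_i=-y^{2^i}, \qquad Y_j=y^{2^j} \quad (j \ne i), \qquad Q_{jk}=q_\nu^{-2^{j+k-1}}.$$
So all conditions $H_{\nu,i}(y)<0$ can be tested in parallel in depth $O(\Delta(m))$. Next, $R_\nu(y)^{2^j}$ is the product of
$y^{2^j}$ and $m$ further factors. The $i$-th of them is selected from the constants $q_\nu^{-2^{i+j}}$ and $1$, according to the
$i$-th condition. This takes depth $O(\log(m+1))$. Thus the passage from the powers of $y$ to the powers of $R_\nu(y)$ has
depth $O(\Delta(m))$.

For $0 \le p \le r$ put $R^{(p)}:=R_{(p+1)L} \circ \cdots \circ R_{pL+1}$. Starting from an input $z$ and computing its powers by
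repeated squaring, we obtain $R^{(p)}(z)$ in depth $O(m+L\Delta(m))$. Each polynomial tested on the way has the form
$H_{\nu,i}(\zeta z)$ with a constant $\zeta$, so its degree is less than $M$.

The network has inputs $y_1, \ldots, y_\ell, z_1, \ldots, z_r$. With the convention $z_{r+1}=1$, it accepts when
$$\bigvee_{i=1}^{\ell}\big(R^{(0)}(y_i)=z_1\big)\ \land\ \bigwedge_{p=1}^{r}\big(R^{(p)}(z_p)=z_{p+1}\big).$$
The equations are linear tests and are evaluated in parallel, so the depth and the degree are as stated. By (\ref{eq:round}),
$$\rho(\Sigma)=\{\y \in \Real^\ell|\> y_i \in X_0 \text{ for some } i\}.$$
If $\ell=1$, this set consists of $M^E$ points. If $\ell \ge 2$, it deformation retracts to the $(\ell-1)$-skeleton of a grid which
divides a cube into $(M^E-1)^\ell$ boxes, and $\bb_{\ell-1}(\rho(\Sigma))$ equals the number of boxes. Since $M^E \ge 4$, in both
cases $\bb(\rho(\Sigma)) \ge M^{E\ell/2}$.
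\end{proof}

Taking $m=1$ and $L$ proportional to $d$, we get the following.

\begin{corollary}\label{co:linear}
For all $n=\ell+r$ and all $d \ge c_1\log(2n)$ there is a network of degree $1$ and depth at most $d$ for which
$\log \bb(\rho(\Sigma)) \ge c_2\,\ell(r+1)\,d$. Hence, for bounded degree and in this range of $d$, the bounds of
Theorems~\ref{th:general} and \ref{th:proj} are optimal up to a constant factor.
\end{corollary}

\begin{corollary}\label{co:permanent}
Suppose that there are $\alpha>1/2$ and $c>0$ such that every network $\cN$ deciding a set $\Sigma \subset \Real$ satisfies
$d(\cN) \ge c\,(\log \bb_0(\Sigma))^\alpha$. Then there is $\theta>0$ such that, for all large $N$, every arithmetic formula over
$\Real$ for the permanent of order $N$ has size at least $2^{N^\theta}$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{th:example} with $n=1$ and $L=\lceil m/\Delta(m)\rceil+1$. The depth is $O(m)$, and
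$\log \bb_0(\Sigma) \ge m^2/(2\Delta(m))$. The hypothesis then gives $\Delta(m)=\Omega(m^{2-1/\alpha})$, where $2-1/\alpha>0$.

The polynomial $\Theta_m$ is the sum over $\omega \in \{0,1\}^m$ of the values of the formula
$$\prod_j\big(1+\omega_j(Y_j-1)\big)\prod_{j,k}\big(1+\omega_j\omega_k(Q_{jk}-1)\big),$$
which has size $O(m^2)$. By Valiant's theorem \cite{Valiant}, there is a constant $C$ such that, whenever $N \ge m^C$ and $m \ge 2$, the
polynomial $\Theta_m$ can be obtained from the permanent of order $N$ by substituting variables and constants. A formula of size $S$ for this
permanent thus yields one of size at most $S$ for $\Theta_m$. By Brent's theorem \cite{Brent}, $\Delta(m)=O(\log S)$. It remains to take
$m=\lfloor N^{1/C}\rfloor$.
\end{proof}

Superpolynomial lower bounds for the permanent have recently been announced \cite{Claude, OpenAI}. As quoted in \cite{Prunescu}, the
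stronger of them is $\exp(c(\log N)^2/(\log\log N)^2)$. We know of no bound of the form $2^{N^\theta}$, even for formulas.
Corollary~\ref{co:permanent} places no such obstacle in the way of improving (\ref{eq:main1}) by further logarithmic factors.

\begin{remark}
Extend the model by gates which apply an arbitrary univariate polynomial to their argument. The proof of Lemma~\ref{le:blocks}
is unchanged, so (\ref{eq:main2}) remains true for $8 \le D \le 8^d$. In the proof of Theorem~\ref{th:example}, each $H_{\nu,i}$ is now a single gate and no powers
need to be stored, so the depth becomes $O(L\log(m+1)+\log n)$. Take $m=\lfloor \log D\rfloor$ and $L$ proportional to $d/\log m$. We see
that in the extended model (\ref{eq:main2}) is optimal up to a constant factor, for all $d \ge c\log(2n)$ and all $8 \le D \le 8^d$.
Hence the factor $\log\log D/\log D$ cannot be improved by an argument which uses only the indegrees of the gates and the degrees of
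the tested polynomials.
\end{remark}

\section{Applications}

We apply Theorem~\ref{th:general} to two problems. The first is the knapsack problem.
\medskip

{\em Given real numbers $x_1, \ldots, x_n$, decide whether $\sum_{i \in I}x_i=1$ for some $I \subset \{1, \ldots, n\}$.}
\medskip

Yao \cite{Yao} proved that solving it in parallel time at most $\sqrt n/2$ takes exponentially many processors, and
Monta\~na and Pardo \cite{Mon1} proved the bound $\Omega(\sqrt n)$ for the depth of networks. The set of negative instances has
$2^{\Omega(n^2)}$ connected components \cite{DL}, and it can be decided by adding one negation gate. For this set $\beta=\Omega(n)$.
By Theorem~\ref{th:general}, every network for the knapsack problem has depth
$$\Omega\big(\sqrt{n\log n}\big).$$
A network of degree $n^{O(1)}$ has depth $\Omega(n\log\log n/\log n)$, and a network of bounded degree has depth $\Omega(n)$, with no
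restriction on size. The last bound is attained by testing all $2^n$ linear equations in parallel.

The second problem is the example treated in \cite{GV}.
\medskip

{\em Given a point of the cube $[1,N]^3$, decide whether the number of its integer coordinates is odd.}
\medskip

The corresponding set $\Sigma \subset \Real^3$ is not locally closed, and $\bb_1(\Sigma)=\Omega(N^3)$. In \cite{GV} the depth is
shown to be $\Omega(\sqrt{\log N})$, and a network of degree $1$ and depth $O(\log N)$ is described. Theorem~\ref{th:general} raises
the lower bound to $\Omega(\sqrt{\log N\log\log N})$, and shows that $\Theta(\log N)$ is the exact order among networks of bounded
degree.

\begin{thebibliography}{99}

\bibitem{BPR}
S. Basu, R. Pollack, M.-F. Roy, {\em Algorithms in Real Algebraic Geometry}, 2nd ed., Springer, 2006.

\bibitem{BCR}
J. Bochnak, M. Coste, M.-F. Roy, {\em Real Algebraic Geometry}, Springer, 1998.

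\bibitem{Brent}
R. P. Brent, The parallel evaluation of general arithmetic expressions, {\em J. ACM} {\bf 21} (1974), 201--206.

\bibitem{Claude}
Claude (Anthropic), ${\rm VP} \ne {\rm VNP}$ over every field, preprint, 2026.

\bibitem{DL}
D. Dobkin, R. J. Lipton, A lower bound of $\frac12 n^2$ on linear search programs for the knapsack problem,
{\em J. Comput. System Sci.} {\bf 16} (1978), 413--417.

\bibitem{GV09}
A. Gabrielov, N. Vorobjov, Approximation of definable sets by compact families, and upper bounds on homotopy and homology,
{\em J. London Math. Soc.} (2) {\bf 80} (2009), 35--54; arXiv:0710.3028.

\bibitem{GV}
A. Gabrielov, N. Vorobjov, Topological lower bounds for arithmetic networks, arXiv:1510.03387, 2015.

\bibitem{GVZ}
A. Gabrielov, N. Vorobjov, T. Zell, Betti numbers of semialgebraic and sub-Pfaffian sets,
{\em J. London Math. Soc.} (2) {\bf 69} (2004), 27--43.

\bibitem{GKT}
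I. Garc\'{\i}a-Marco, P. Koiran, S. Tavenas, Log-concavity and lower bounds for arithmetic circuits, arXiv:1503.07705, 2015.

\bibitem{Gathen}
J. von zur Gathen, Parallel arithmetic computations: a survey, in {\em Mathematical Foundations of Computer Science 1986},
Lecture Notes in Comput. Sci. 233, Springer, 1986, 93--112.

\bibitem{Grigoriev}
D. Grigoriev, Nearly sharp complexity bounds for multiprocessor algebraic computations,
{\em J. Complexity} {\bf 13} (1997), 50--64.

\bibitem{Hutchinson}
J. I. Hutchinson, On a remarkable class of entire functions, {\em Trans. Amer. Math. Soc.} {\bf 25} (1923), 325--332.

\bibitem{JJT}
H. Th. Jongen, P. Jonker, F. Twilt, {\em Nonlinear Optimization in Finite Dimensions}, Kluwer, 2000.

\bibitem{Koiran}
P. Koiran, Shallow circuits with high-powered inputs, in {\em Proc. Second Symposium on Innovations in Computer Science}, 2011;
arXiv:1004.4960.

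\bibitem{Mon2}
J. L. Monta\~na, J. E. Morais, L. M. Pardo, Lower bounds for arithmetic networks II: sum of Betti numbers,
{\em Appl. Algebra Engrg. Comm. Comput.} {\bf 7} (1996), 41--51.

\bibitem{Mon1}
J. L. Monta\~na, L. M. Pardo, Lower bounds for arithmetic networks,
{\em Appl. Algebra Engrg. Comm. Comput.} {\bf 4} (1993), 1--24.

\bibitem{OpenAI}
OpenAI, Circuit lower bounds for Hamiltonian cycle and the permanent, preprint, November 2026.

\bibitem{Prunescu}
M. Prunescu, The permanent in the squarefree Nullsack and Knapsack polynomials, arXiv:2612.15716, 2026.

\bibitem{Valiant}
L. G. Valiant, Completeness classes in algebra, in {\em Proc. 11th ACM Symposium on Theory of Computing}, 1979, 249--261.

\bibitem{Warren}
H. E. Warren, Lower bounds for approximation by nonlinear manifolds, {\em Trans. Amer. Math. Soc.} {\bf 133} (1968), 167--178.

\bibitem{Yao}
A. C.-C. Yao, On the parallel computation for the knapsack problem, in {\em Proc. 13th ACM Symposium on Theory of Computing}, 1981,
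123--127.

\end{thebibliography}

\end{document}
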